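# A short proof of the sharp vanishing order estimate on Carnot groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee proved that, under a Dini condition on the discrepancy, solutions of $\Delta_Hu=Vu$ on a Carnot group vanish to order at most $C\sqrt K$, where $K$ is a subelliptic $C^1$ bound for $V$. We prove this with one integration by parts, applied to two dilates of the solution, and one completed square. The proof gives explicit constants that do not depend on the group, and it needs only a square-Dini condition.

## 1. Introduction

### Setting

Let $\mathbb G$ be a Carnot group of any step, with identity $e$, dilations $\delta_r$ and homogeneous dimension $Q\ge3$. Let $X_1,\dots,X_n$ be a left-invariant basis of the first layer. Put $\nabla_H=(X_1,\dots,X_n)$ and $\Delta_H=\sum X_i^2$, and let $Z$ be the generator of the dilations. Functions are real-valued, and integrals are taken with respect to Haar measure. We use the following basic facts [BLU, F].

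* Each $X_i$ is formally skew-adjoint, $X_i(v\circ\delta_r)=r(X_iv)\circ\delta_r$, and $\delta_r$ multiplies Haar measure by $r^Q$.
* The fundamental solution $\Gamma$ of $-\Delta_H$ with pole $e$ is positive and smooth away from $e$, and is homogeneous of degree $2-Q$.

Set
$$\rho=\Gamma^{1/(2-Q)},\qquad B_r=\{\rho<r\},\qquad \psi=|\nabla_H\rho|^2 .$$
Then $\rho$ is homogeneous of degree $1$, while $\nabla_H\rho$ and $\psi$ are bounded and homogeneous of degree $0$.

Throughout, $u$ is a weak solution of $\Delta_Hu=Vu$ in $B_1$ with $u,X_iu,Zu\in L^2(B_1)$. Its *discrepancy* is
$$E_u=\nabla_Hu\cdot\nabla_H\rho-\frac{Zu}{\rho}\,\psi .$$
The hypotheses are
$$|V|\le K\psi,\qquad |ZV|\le K\psi,\tag{1}$$
$$|E_u|\le \frac{f(\rho)}{\rho}\,\psi\,|u|,\tag{2}$$
where $K\ge1$ and $f:(0,1)\to[0,K_1]$ is continuous and nondecreasing. We write
$$h(r)=\int_{B_r}u^2\psi$$
and assume the nondegeneracy condition $h(1/3)>0$, which is implicit in [B].

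**Theorem A** (Banerjee [B, Theorem 2.1]). *Assume (1), (2), $|u|\le C_0$ and $\int_0^1f(t)\,dt/t\le K_0$. There are a universal $a\in(0,1/3)$ and constants $C_1,C_2>0$, depending only on $Q,C_0,K_0,K_1$ and $h(1/3)$, such that*
$$\|u\|_{L^\infty(B_r)}\ge C_1r^{C_2\sqrt K}\qquad(0<r<a).$$

### Previous work

For the Laplacian, the square-root bound is due to Donnelly and Fefferman [DF] for eigenfunctions, and to Bakri [Bk] and Zhu [Z] for $C^1$ or Lipschitz potentials. Unique continuation under a discrepancy condition is due to Garofalo and Lanconelli [GL] on the Heisenberg group, and to Garofalo and Rotz [GR] on general Carnot groups.

The only earlier proof of Theorem A that I know is the one in [B]. It differentiates a weighted frequency quotient using the subelliptic Rellich identity of [GV]. It then controls the discrepancy by a three-case analysis adapted from [GR], in which an error of size $K^{3/2}$ must be cancelled. For the passage from almost monotonicity to the lower bound, it refers to [BG, Section 4].

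Later, Arya and Kumar [AK] used a Carleman estimate, also based on the Rellich identity, to treat potentials with no bound on $ZV$. For $f(t)=Ct^\delta$ they obtained the exponent $K^{2/3}$ of Bourgain and Kenig [BK]. Davey [D] proved the Euclidean $K^{2/3}$ bound with a frequency function. Neither result implies Theorem A.

### What is new

We give a short, self-contained proof of the following stronger statement.

**Theorem 1.** *Assume (1), (2) and $J:=\int_0^1f(t)^2\,dt/t<\infty$. Let $L=\log_2\big(h(1)/h(1/3)\big)$. Then*
$$h(r)\ge r^{\gamma}\,h(1)\quad\text{for }0<r\le\tfrac12,\qquad\text{where }\ \gamma=\tfrac52\sqrt K+L+4K_1+J .$$

The Dini condition gives $J\le K_0K_1$. Theorem 1 also allows non-Dini functions such as $f(t)=1/\log(2/t)$.

There are two simplifications.

1. We test the equation for one dilate of $u$ against another dilate. The symmetry of the Dirichlet form then replaces the Rellich identity and its commutator computations. No second derivatives of $u$ are needed.
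2. We propagate the sign of a difference $D-\lambda H$, instead of estimating the quotient $D/H$. The required differential inequality is a single completed square. There are no cases, no need to prove first that $H>0$, and no three-ball inequality.

Several ingredients are borrowed. The weight $(1-\rho^2)^k$ is Kukavica's [K], and the choice $k\approx\sqrt K$ is Zhu's [Z]; both are used in [B]. Rescaled functionals of the form $D-\lambda H$ are familiar from Weiss [W]. Davey [D] completes a square to absorb a bounded potential. The pairing of two dilates is suggested by the classical fact that $\int_{|x|=1}v(rx)v(sx)\,d\sigma$ depends only on $rs$ when $v$ is harmonic in Euclidean space.

## 2. Two routine facts

These facts serve only to justify the calculus at the stated regularity.

**(a) Dilations.** If $v\in L^2(B_1)$, then $r\mapsto v\circ\delta_r$ is continuous from $(0,1]$ to $L^2(B_1)$, by the density of continuous functions. If also $Zv\in L^2(B_1)$, this map is $C^1$ on $(0,1)$ and
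$$r\,\partial_r(v\circ\delta_r)=(Zv)\circ\delta_r .$$
Indeed, this chain rule holds in distributions, and its right side is continuous in $L^2$.

**(b) Test functions.** Let $\chi\in C^1[0,1]$ with $\chi(1)=0$. Choose $\eta_j\in C_c^\infty(0,1)$ converging boundedly and pointwise to $\chi'$ on $(0,1)$. The functions $-\int_\rho^1\eta_j\in C_c^\infty(B_1)$ converge uniformly to $\chi(\rho)$, and their horizontal gradients converge boundedly almost everywhere. Together with the usual group mollification, this shows that $\chi(\rho)v$ is an admissible test function for our weak equations whenever $v,X_iv\in L^2(B_1)$.

## 3. Proof of Theorem 1

A dot denotes $r\,\partial_r$. Let $k=\sqrt K$, and on the fixed ball $B_1$ put
$$w=\frac{(1-\rho^2)^k}{2k},\qquad \langle v_1,v_2\rangle=\int_{B_1}v_1v_2\,\psi\,(1-\rho^2)^{k-1},\qquad \|v\|^2=\langle v,v\rangle .$$

**Step 1: Rescaling.** Let $p=Zu+\rho E_u/\psi$, where the quotient is taken to be $0$ on $\{\psi=0\}$. Thus $\rho\,\nabla_H\rho\cdot\nabla_Hu=\psi p$. By (2), $|p-Zu|\le f(\rho)|u|$, and in particular $p\in L^2(B_1)$. Define
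$$u_r=u\circ\delta_r,\qquad p_r=p\circ\delta_r,\qquad V_r=r^2\,V\circ\delta_r .$$
By homogeneity and the monotonicity of $f$, for $0<r<1$ we have
$$\Delta_Hu_r=V_ru_r,\qquad \rho\,\nabla_H\rho\cdot\nabla_Hu_r=\psi p_r,\qquad \|p_r-\dot u_r\|\le f(r)\|u_r\| .\tag{3}$$
Set
$$H(r)=\|u_r\|^2,\qquad D(r)=\langle p_r,u_r\rangle .$$
Since $\dot H=2\langle\dot u_r,u_r\rangle$, the inequality in (3) gives
$$|\dot H-2D|\le 2K_1H .\tag{4}$$

**Step 2: One integration by parts.** Test the equation for $u_r$ with $wu_s$, where $0<r,s<1$. Since $\nabla_Hw=-(1-\rho^2)^{k-1}\rho\nabla_H\rho$, we get
$$\langle p_r,u_s\rangle=\int_{B_1}\big(\nabla_Hu_r\cdot\nabla_Hu_s+V_ru_ru_s\big)\,w .\tag{5}$$
The gradient term is symmetric in $r$ and $s$. Therefore
$$\begin{aligned}
D(r)-D(s)&=\langle p_r+p_s,\,u_r-u_s\rangle+\langle p_r,u_s\rangle-\langle p_s,u_r\rangle\\
&=\langle p_r+p_s,\,u_r-u_s\rangle+\int_{B_1}(V_r-V_s)\,u_ru_s\,w .
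\end{aligned}$$
By (1), $|\dot V_r|=r^2|2V+ZV|\circ\delta_r\le3k^2r^2\psi$. Divide by $r-s$ and let $s\to r$, using (a). In the last integral, the difference quotients of $V_r$ are uniformly bounded and converge in $L^2$, while $u_ru_s\to u_r^2$ in $L^1$. So $D$ is differentiable, and
$$\dot D=2\langle p_r,\dot u_r\rangle+\int_{B_1}\dot V_r\,u_r^2\,w\ \ge\ 2\langle p_r,\dot u_r\rangle-\tfrac32kr^2H .\tag{6}$$

**Step 3: A starting radius.** A change of variables gives
$$H(r)=r^{-Q}\int_{B_r}u^2\psi\,(1-\rho^2/r^2)^{k-1}.$$
On $B_{1/3}$ we have $1-4\rho^2\ge\frac12$. Hence, with $\beta=k+L-Q$,
$$H(r)\le r^{-Q}h(r),\qquad H(\tfrac12)\ge2^{Q-k}h(\tfrac13)=2^{-\beta}h(1).\tag{7}$$
Thus $r^{-\beta}H(r)$ is at least $h(1)$ at $r=\frac12$ and at most $h(1)$ at $r=1$. By the mean value theorem, $\dot H(r_0)\le\beta H(r_0)$ for some $r_0\in(\frac12,1)$. By (4),
$$D(r_0)\le\big(\tfrac12\beta+K_1\big)H(r_0).\tag{8}$$

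**Step 4: One square.** Define
$$\lambda(r)=\tfrac12\beta+K_1+\frac12\int_r^1\big(f(t)^2+3kt^2\big)\frac{dt}{t},\qquad W=D-\lambda H .$$
Then $-\dot\lambda=\frac12f(r)^2+\frac32kr^2$. Using first (6) and then (3), we find
$$\begin{aligned}
\dot W-2\lambda W
&=\dot D-\dot\lambda H-2\lambda\langle u_r,\dot u_r\rangle-2\lambda\langle p_r,u_r\rangle+2\lambda^2\|u_r\|^2\\
&\ge2\langle p_r-\lambda u_r,\ \dot u_r-\lambda u_r\rangle+\tfrac12f(r)^2\|u_r\|^2\\
&\ge2\langle p_r-\lambda u_r,\ \dot u_r-\lambda u_r\rangle+\tfrac12\|p_r-\dot u_r\|^2\\
&=\tfrac12\|p_r+\dot u_r-2\lambda u_r\|^2\ \ge\ 0 .
\end{aligned}$$
So $W(r)\exp\big(2\int_r^1\lambda(t)\,dt/t\big)$ is nondecreasing. By (8), $W(r_0)\le0$, and hence $D\le\lambda H$ on $(0,r_0]$. On this interval (4) yields
$$\dot H\le(2\lambda+2K_1)H\le\big(\beta+4K_1+J+\tfrac32k\big)H=(\gamma-Q)H .$$
Thus $r^{Q-\gamma}H(r)$ is nonincreasing on $(0,\frac12]$. By (7) and $\gamma-Q\ge\beta$, for $0<r\le\frac12$ we obtain
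$$r^{-\gamma}h(r)\ \ge\ r^{Q-\gamma}H(r)\ \ge\ 2^{\gamma-Q}H(\tfrac12)\ \ge\ h(1).\qquad\blacksquare$$

## 4. Proof of Theorem A

It remains to compare $h(r)$ with the supremum norm. The gradient $\nabla_H\Gamma=(2-Q)\rho^{1-Q}\nabla_H\rho$ is locally integrable, and $\int\nabla_H\Gamma\cdot\nabla_H\varphi=\varphi(e)$ for $\varphi\in C_c^\infty(B_1)$. By the approximation in (b), we may take $\varphi=1-\rho^Q$ on $B_1$. This gives $Q(Q-2)\int_{B_1}\psi=1$. In particular $\int_{B_1}\psi\le1$, so
$$h(r)\le\|u\|_{L^\infty(B_r)}^2\qquad(0<r\le1).$$
Hence $0\le L\le\log_2\big(C_0^2/h(1/3)\big)$. Since $J\le K_0K_1$ and $K\ge1$, Theorem 1 gives
$$\|u\|_{L^\infty(B_r)}\ge h(1)^{1/2}\,r^{\gamma/2}\ge C_1r^{C_2\sqrt K}\qquad(0<r\le\tfrac12),$$
where
$$C_1=h(1/3)^{1/2},\qquad C_2=\frac54+\frac12\log_2\frac{C_0^2}{h(1/3)}+2K_1+\frac{K_0K_1}{2}.$$
So Theorem A holds with any $a\in(0,1/3)$. $\blacksquare$

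## 5. A by-product: potentials with no derivative bound

The same argument gives the exponent $K^{2/3}$ asked for in [B, Remark 2.4]. This extends the vanishing order estimate of [AK] from $f(t)=Ct^\delta$ to square-Dini $f$.

**Theorem 2.** *If the hypothesis on $ZV$ is dropped, Theorem 1 holds with*
$$\gamma=5K^{2/3}+L+4K_1+2J .$$

*Proof.* Take $k=K^{2/3}$. Formulas (3) and (5) remain valid. Put
$$\tilde p_r=p_r-\frac{r^2(1-\rho^2)}{2k}\,\Big(\frac{Vu}{\psi}\Big)\circ\delta_r ,$$
again with the quotient equal to $0$ on $\{\psi=0\}$. By (a), $\tilde p_r$ is continuous in $r$ with values in $L^2(B_1)$. It satisfies the inequality in (3) with $f$ replaced by $\tilde f(r)=f(r)+\frac12K^{1/3}r^2$. The corresponding constants are
$$\tilde K_1=K_1+\tfrac12K^{1/3},\qquad \tilde J\le2J+\tfrac18K^{2/3}.$$
So (4) holds for $\tilde D=\langle\tilde p_r,u_r\rangle$ and $\tilde K_1$.

By (5), $\langle\tilde p_r,u_s\rangle=\int_{B_1}w\,\nabla_Hu_r\cdot\nabla_Hu_s$ is symmetric in $r$ and $s$. Thus
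$$\tilde D(r)-\tilde D(s)=\langle\tilde p_r+\tilde p_s,\,u_r-u_s\rangle ,$$
and $r\tilde D'=2\langle\tilde p_r,\dot u_r\rangle$. In particular, the lower bound in (6) holds for $\tilde D$ and $\tilde p_r$.

Steps 3 and 4 use only $k\ge1$ and the inequalities in (3), (4) and (6). They therefore apply unchanged and give the exponent
$$\tfrac52k+L+4\tilde K_1+\tilde J\le5K^{2/3}+L+4K_1+2J.\qquad\blacksquare$$
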